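\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OrV}{\otimes_\R^rV}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\Dr}{\mathrm{D}_r^{\mathrm{marked}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Centralizer algebra of the unitary group]{The centralizer algebra
of the unitary group through a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
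A short proof is given of Elduque's description of the invariants and the
centralizer algebra of a unitary group, of any signature, on the real
tensor powers of its natural module. It rests on one operator, which is
both a sum of contractions and, on invariants, a sum of squares. No result
from invariant theory or representation theory is assumed.
\end{abstract}

\maketitle

\section{Introduction}

At each point of an almost Hermitian manifold, the covariant derivative of
the K\"ahler form is a real trilinear form on a complex vector space. Gray
and Hervella \cite{GH} sorted these manifolds into classes by splitting the
space of possible derivatives under the unitary group. Their work led
Elduque \cite{Elduque} to the following problem:

\medskip

\emph{Let $h$ be a nondegenerate hermitian form on an $n$-dimensional
complex vector space $V$, and let $U(V,h)$ be its group of isometries.
Find all the real linear operators on $\OrV$ that commute with $U(V,h)$.}

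\medskip

His answer parallels Brauer's \cite{Brauer} for the orthogonal group. The
centralizer algebra is generated by the permutations of the factors, the
contractions, and the multiplications by $i$ in a single factor. It is a
quotient of an algebra of marked Brauer diagrams, and it equals that
algebra exactly when $n\geq r$. Our purpose is to prove this, for all $n$,
$r$ and all signatures, by elementary linear algebra.

The difficulty lies in finding the real multilinear invariants of
$U(V,h)$. As recorded in \cite{Elduque}, these were found by Iwahori
\cite{Iwahori} when $n\geq r$, and the general answer was stated in
\cite{GH}. The proof in \cite{Elduque} cuts $\OrV$ into complex mixed
tensor spaces by means of $2^{r-1}$ idempotents, passes from $U(V,h)$ to
$GL_\C(V)$, and quotes the first fundamental theorem for $GL_\C(V)$
\cite{Weyl}. Complexifying $V$ shortens the first step but leaves the other
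two. The usual proof of the quoted theorem needs in turn polarization, the
semisimplicity of the group algebra of the symmetric group, and the double
centralizer theorem (see \cite{KP}). For the compact classical groups,
Dahlqvist \cite{Dahlqvist} has given a proof that avoids these tools, using
instead stochastic calculus and the long time limit of Brownian motion on
the group.

Here the reductions and the quoted theorem are all replaced by two short
computations with one operator $\Omega$. The first shows that $\Omega$ is
injective on invariants. The second shows that it sends each invariant to a
combination of products of invariants of lower degree. A comparison of
dimensions ends the proof.

The operator is of a familiar kind. For definite $h$ it is, up to a scalar,
the contraction part of the standard expression for the Casimir operator
(see \cite[Section 4]{Dahlqvist}). Its orthogonal and symplectic analogues
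are studied by Bulgakova, Goncharov and Helpin \cite{BGH}, who obtain their
eigenvalues from Schur--Weyl duality. Lowering the degree by contractions
goes back to Weyl \cite{Weyl}, and Lehrer and Zhang \cite{LZ} use traceless
tensors to pass from the invariants of $O(n)$ to those of $SO(n)$. What we
have not found in the literature is the direct proof that $\Omega$ is
positive on invariants, and its use to determine them.

Section 2 contains this argument. The centralizer algebra is deduced in
Section 3, and its description by diagrams in Section 4. These two
deductions follow the lines of \cite{Elduque}, and are written out to make
the proof complete. The presentation of the abstract diagram algebra by
relations and the applications to decomposing $\OrV$, also found in
\cite{Elduque}, are not treated.

\section{Invariants}

The form $h$ is taken to be linear in its first argument. Write $J$ for the
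multiplication by $i$ on $V$ and $\ip{v}{w}=\Real h(v,w)$, so that
\[
h(v,w)=\ip{v}{w}+i\ip{v}{Jw},\qquad \ip{Jv}{w}=-\ip{v}{Jw}.
\]
The goal of this section is:

\begin{theorem}\label{t:invariants}
There is no nonzero real multilinear $U(V,h)$-invariant form
$V^r\rightarrow\R$ if $r$ is odd. If $r=2m$, the space of such forms is
spanned by the products
\begin{equation}\label{e:products}
(v_1,\ldots,v_{2m})\mapsto
\prod_{l=1}^m\ip{v_{\sigma(2l-1)}}{J^{\delta_l}v_{\sigma(2l)}},
\qquad \sigma\in S_{2m},\quad \delta_l\in\{0,1\}.
\end{equation}
\end{theorem}

Let $F_r$ be the space of real multilinear forms on $V^r$, $I_r$ the
subspace of invariant forms, and $P_r\subseteq I_r$ the span of the
products \eqref{e:products}. Thus $P_r=0$ for odd $r$, and
$P_0=I_0=F_0=\R$.

Choose a complex basis $d_1,\ldots,d_n$ of $V$ with
$h(d_a,d_b)=\eps_a\delta_{ab}$, $\eps_a=\pm1$, and write
$v=\sum_av^ad_a$. The real basis $\cB=\{d_a,id_a:1\leq a\leq n\}$ is
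orthogonal, and with $\eps_e=\ip{e}{e}=\pm1$ we have
\begin{equation}\label{e:expansion}
v=\sum_{e\in\cB}\eps_e\ip{e}{v}\,e.
\end{equation}
Whatever the signature of $h$, we give $F_r$ the positive definite scalar
product
\[
(f,f')=\sum_{e_1,\ldots,e_r\in\cB}f(e_1,\ldots,e_r)f'(e_1,\ldots,e_r).
\]
For $A\in\End_\C(V)$, define an operator $\partial_A$ on $F_r$ by
\[
(\partial_Af)(v_1,\ldots,v_r)=\sum_{p=1}^rf(v_1,\ldots,Av_p,\ldots,v_r).
\]
It depends $\R$-linearly on $A$. Its adjoint is $\partial_{A^t}$, where
$A^t$ is the transpose of $A$ as a real matrix in the basis $\cB$.

Let $E_{ab}v=v^bd_a$, and let $\cE$ be the set of the $2n^2$ maps
$A=\zeta E_{ab}$ with $\zeta\in\{1,i\}$. For such a map
$A^t=\bar\zeta E_{ba}$, and we put $\eps_A=\eps_a\eps_b$. Our operator is
\[
\Omega=\sum_{A\in\cE}\eps_A\,\partial_A^2 .
\]

\begin{lemma}\label{l:squares}
For any $f\in I_r$,
\[
(\Omega f,f)=\sum_{A\in\cE}\|\partial_Af\|^2 .
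\]
In particular, $\Omega$ is injective on $I_r$ if $r\geq1$.
\end{lemma}

\begin{proof}
For $A=\zeta E_{ab}\in\cE$,
\[
h(Av,w)=\zeta\eps_av^b\overline{w^a}=h(v,\eps_AA^tw).
\]
Hence $Z=A-\eps_AA^t$ is skew-adjoint for $h$, and $\exp(sZ)\in U(V,h)$ for
all real $s$. Differentiating the invariance of $f$ at $s=0$ gives
$\partial_Zf=0$, that is, $\eps_A\partial_{A^t}f=\partial_Af$. Therefore
\[
\eps_A(\partial_A^2f,f)=(\partial_Af,\eps_A\partial_{A^t}f)
=\|\partial_Af\|^2,
\]
which proves the formula. If $\Omega f=0$, it follows that $\partial_Af=0$
for all $A\in\cE$. Since $\sum_aE_{aa}$ is the identity,
$rf=\sum_a\partial_{E_{aa}}f=0$.
\end{proof}

For $\delta\in\{0,1\}$, let
$\omega_\delta=\sum_{e\in\cB}\eps_e\,J^\delta e\otimes e\in V\otimes_\R V$.
By \eqref{e:expansion}, the equivariant isomorphism
$V\otimes_\R V\rightarrow\End_\R(V)$, $u\otimes w\mapsto\ip{w}{-}u$, takes
$\omega_\delta$ to $J^\delta$. So $\omega_\delta$ is fixed by $U(V,h)$.
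Given $f\in F_r$ and $p<q$, inserting $\omega_\delta$ in the slots $p$ and
$q$ gives a form
\[
f_{pq}^\delta=\sum_{e\in\cB}\eps_e\,f(\ldots,J^\delta e,\ldots,e,\ldots)
\]
in the $r-2$ variables $v_l$, $l\ne p,q$, which is invariant if $f$ is.

\begin{lemma}\label{l:contractions}
For any $f\in F_r$,
\[
\Omega f=2\sum_{p<q}
\bigl(\ip{v_p}{v_q}\,f_{pq}^0+\ip{v_p}{Jv_q}\,f_{pq}^1\bigr).
\]
\end{lemma}

\begin{proof}
By definition,
\[
\partial_A^2f=\sum_pf(\ldots,A^2v_p,\ldots)
+2\sum_{p<q}f(\ldots,Av_p,\ldots,Av_q,\ldots).
\]
The first sum contributes nothing to $\Omega f$, because
$(iE_{ab})^2=-E_{ab}^2$. To deal with the second, note that for
$\alpha,\beta\in\C$ and $d\in V$ we have, in $V\otimes_\R V$,
\begin{multline*}
\alpha d\otimes\beta d+i\alpha d\otimes i\beta d\\
=\Real(\alpha\bar\beta)\,(d\otimes d+id\otimes id)
+\Imag(\alpha\bar\beta)\,(id\otimes d-d\otimes id).
\end{multline*}
Indeed, both sides are $\R$-bilinear in $\alpha,\beta$ and they agree for
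$\alpha,\beta\in\{1,i\}$. Take $\alpha=v^b$, $\beta=w^b$, $d=d_a$, multiply
by $\eps_a\eps_b$, and sum over $a$ and $b$. As
$\sum_b\eps_bv^b\overline{w^b}=h(v,w)$, the result is
\[
\sum_{A\in\cE}\eps_A\,Av\otimes Aw=\ip{v}{w}\,\omega_0+\ip{v}{Jw}\,\omega_1 .
\]
Inserting this in the slots $p$ and $q$ of $f$, with $v=v_p$ and $w=v_q$,
gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:invariants}]
We show that $I_r=P_r$ by induction on $r$, the case $r=0$ being trivial.
Let $r\geq1$ and $f\in I_r$. Each $f_{pq}^\delta$ lies in
$I_{r-2}=P_{r-2}$, so $\Omega f\in P_r$ by Lemma \ref{l:contractions} (for
$r=1$ the sum there is empty). By Lemma \ref{l:squares}, $\Omega$ thus maps
the finite dimensional space $I_r$ injectively into its subspace $P_r$.
Hence $I_r=P_r$.
\end{proof}

\begin{remark}
The classical theorem quoted in \cite{Elduque} now comes out as a
consequence. Identify $V^*$ with $V$ by the antilinear map
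$w\mapsto h(-,w)$. A complex multilinear $GL_\C(V)$-invariant of vectors
and covectors becomes a $U(V,h)$-invariant $f$ that is linear in some
variables and antilinear in the others. By Theorem \ref{t:invariants},
applied to $\Real f$ and $\Imag f$, it is a complex combination of products
$\prod_lh(v_{\sigma(2l-1)},v_{\sigma(2l)})$. Each product is linear or
antilinear in each variable, and the spaces of forms with different
patterns of linearity form a direct sum. So only the products with the same
pattern as $f$ are needed, and these pair each vector with a covector.
\end{remark}

\section{Centralizer algebra}

As in \cite{Elduque}, operators on $\OrV$ are written on the right. For
$\sigma\in S_r$, $1\leq l\leq r$ and $1\leq p<q\leq r$, put
\begin{align*}
(v_1\otimes\cdots\otimes v_r)\rho(\sigma)
 &=v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(r)},\\
(v_1\otimes\cdots\otimes v_r)J_l
 &=v_1\otimes\cdots\otimes Jv_l\otimes\cdots\otimes v_r,\\
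(v_1\otimes\cdots\otimes v_r)c_{pq}
 &=\ip{v_p}{v_q}\sum_{e\in\cB}\eps_e\,
 v_1\otimes\cdots\otimes e\otimes\cdots\otimes e\otimes\cdots\otimes v_r,
\end{align*}
where $e$ replaces $v_p$ and $v_q$. All of these commute with $U(V,h)$.

Extend $\ip{\,}{\,}$ factor by factor to a nondegenerate invariant form on
$\OrV$, and attach to $T\in\End_\R(\OrV)$ the multilinear form
\[
f_T(v_1,\ldots,v_{2r})=
\ip{(v_1\otimes\cdots\otimes v_r)T}{v_{r+1}\otimes\cdots\otimes v_{2r}}.
\]
The map $T\mapsto f_T$ is an equivariant linear bijection onto $F_{2r}$,
so it takes $\End_{U(V,h)}(\OrV)$ onto $I_{2r}$. Directly from the
definitions,
\begin{equation}\label{e:J}
f_{J_lT}=f_T(\ldots,Jv_l,\ldots),\qquad
f_{TJ_l}=-f_T(\ldots,Jv_{r+l},\ldots).
\end{equation}
Likewise, the forms $f_{\rho(\sigma)T\rho(\tau)}$, $\sigma,\tau\in S_r$,
are those obtained from $f_T$ by permuting the first $r$ variables among
themselves and the last $r$ among themselves.

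\begin{theorem}\label{t:centralizer}
The operators $\rho(\sigma)$, $J_l$ and $c_{pq}$ generate the real algebra
$\End_{U(V,h)}(\OrV)$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:invariants}, it suffices to write each product
\eqref{e:products} in $2r$ variables as $\pm f_T$, with $T$ a word in these
operators. Suppose that $k$ of its pairs lie within $\{1,\ldots,r\}$. Then
$r-2k$ pairs join this set to $\{r+1,\ldots,2r\}$, and $k$ pairs lie within
the latter. For $T=c_{12}c_{34}\cdots c_{2k-1,2k}$, formula
\eqref{e:expansion} gives
\[
f_T=\prod_{j=1}^k\ip{v_{2j-1}}{v_{2j}}\ip{v_{r+2j-1}}{v_{r+2j}}
\prod_{l=2k+1}^r\ip{v_l}{v_{r+l}}.
\]
Multiplying $T$ on both sides by suitable permutations produces the
required pairs. Then, by \eqref{e:J}, multiplying by suitable $J_l$'s
inserts the required factors $J$, up to sign.
\end{proof}

\section{Combinatorial description}

Place the vertices $1,\ldots,r$ in a top row and $r+1,\ldots,2r$ in a
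bottom row. A \emph{marked diagram} \cite{Elduque} is a partition $X$ of
these vertices into $r$ edges $(p,q)$, $p<q$, each carrying
$\delta_{pq}\in\{0,1\}$ marks at its end $q$. An edge is \emph{horizontal}
if it stays in one row, and \emph{vertical} otherwise. Define the operator
$\rho(X)$ by
\begin{equation}\label{e:rho}
f_{\rho(X)}=
\prod_{\substack{(p,q)\in X\\ q\leq r}}\ip{v_p}{J^{\delta_{pq}}v_q}
\prod_{\substack{(p,q)\in X\\ q>r}}\ip{J^{\delta_{pq}}v_p}{v_q}.
\end{equation}
Extend $\rho$ linearly to the real vector space $\Dr$ that has the
$2^r(2r-1)!!$ marked diagrams as a basis.

\begin{proposition}\label{p:bijection}
The map $\rho:\Dr\rightarrow\End_{U(V,h)}(\OrV)$ is surjective. It is
injective if and only if $n\geq r$.
\end{proposition}

\begin{proof}
Up to sign, the forms \eqref{e:rho} are the products \eqref{e:products} in
$2r$ variables, so $\rho$ is surjective by Theorem \ref{t:invariants}.

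Let $n\geq r$. Given $X$, number its edges, and put $v_p=d_j$,
$v_q=J^{\delta_{pq}}d_j$ if $(p,q)$ is the $j^{\text{th}}$ one. At these
vectors $f_{\rho(X)}=\pm1$. A diagram $Y\ne X$ has an edge that is absent
from $X$ or is marked differently in $X$, and the corresponding factor of
$f_{\rho(Y)}$ vanishes. So the $\rho(X)$ are linearly independent.

Let $n<r$. Any $r$ vectors of $V$ are dependent over $\C$, so
\[
\det\bigl(h(v_p,v_{r+q})\bigr)_{1\leq p,q\leq r}=0 .
\]
Substitute $h(v,w)=\ip{v}{w}-i\ip{Jv}{w}$, expand, and take real parts.
This gives a nontrivial relation $\sum_X\pm f_{\rho(X)}=0$, in which each
diagram with no horizontal edges and an even number of marks occurs once.
\end{proof}

To describe the product, allow for a moment any number of marks at any
vertex. A mark at the top vertex $l$ stands for a left factor $J_l$, and a
mark at the bottom vertex $r+l$ for a right factor $J_l$. By \eqref{e:J},
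this agrees with \eqref{e:rho}. Since $J$ is skew-symmetric and $J^2=-1$,
formula \eqref{e:J} also gives two rules:
\begin{enumerate}
\item moving a mark to the other end of its edge multiplies the operator by
$1$ if the edge is vertical, and by $-1$ if it is horizontal;
\item deleting two marks at one vertex multiplies the operator by $-1$.
\end{enumerate}

Given marked diagrams $X$ and $Y$, identify the bottom row of $X$ with the
top row of $Y$. The resulting graph consists of paths with both ends in the
outer rows, and of a number $l(X,Y)$ of loops in the middle row. Move the
marks of each path to its lower end, or to its right end if both ends are
in one row. Move the marks of each loop to its leftmost vertex; the
direction does not affect the sign, since a loop has an even number of
edges, all horizontal. Then delete marks in pairs. The paths now form a
marked diagram $X*Y$. Let $s(X,Y)$ be $0$ if some loop retains a mark, and
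otherwise the product of the signs given by (1) and (2). Elduque's algebra
$\Dr(n)$ is the space $\Dr$ with the multiplication
\[
XY=s(X,Y)\,(2n)^{l(X,Y)}\,X*Y .
\]

\begin{theorem}
The algebra $\Dr(n)$ is associative, and $\rho$ is an algebra homomorphism
from it onto $\End_{U(V,h)}(\OrV)$. This is an isomorphism if and only if
$n\geq r$.
\end{theorem}

\begin{proof}
In $\rho(X)\rho(Y)$, a mark in the middle row is a factor $J_l$ standing
between the two unmarked operators, and it may be attached to either of
them. So (1) and (2) apply in the whole graph, and we may move and delete
marks as above. By \eqref{e:expansion}, for any operators $S,T$ and any
$\mathbf v,\mathbf w\in V^r$,
\[
f_{ST}(\mathbf v,\mathbf w)=
\sum_{\mathbf e\in\cB^r}\eps_{e_1}\cdots\eps_{e_r}\,
f_S(\mathbf v,\mathbf e)\,f_T(\mathbf e,\mathbf w).
\]
For two diagrams, this sum factors over the paths and loops. The identity
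$\sum_e\eps_e\ip{u}{e}\ip{e}{w}=\ip{u}{w}$ reduces each path to one edge,
each unmarked loop to $\tr_\R1=2n$, and each loop with one mark to
$\pm\tr_\R J=0$. Thus $\rho(X)\rho(Y)=\rho(XY)$.

Proposition \ref{p:bijection} now gives everything except associativity for
$n<r$. For fixed diagrams $X,Y,Z$, the coefficients of $(XY)Z-X(YZ)$ are
polynomials in $n$. They vanish for all $n\geq r$, and hence identically.
\end{proof}

\end{document}
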